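# Rare barriers and the Luttinger parameter of disordered bosons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound on the Luttinger parameter $K$ of the one-dimensional Bose-Hubbard model with random site energies. Rare potential barriers define an exponent $\alpha$ through a one-particle problem. If $\alpha<3/2$, then at almost every chemical potential superfluidity requires $K\ge\alpha/(\alpha-1)>3$, whatever the repulsion. The universal value $K=3/2$ is therefore excluded in this part of the phase diagram, and the bound diverges as $\alpha\to1$. No low-energy theory is assumed. The result holds for any finite occupation cutoff and for site energies with an arbitrarily small Gaussian component.

---

How repulsive bosons lose their superfluidity in a random potential is an old question. For weak disorder in one dimension, Giamarchi and Schulz [1] found a transition at the universal Luttinger parameter $K=3/2$. Fisher et al. [2] described the general structure of the phase diagram. Rapsch, Schollwöck and Zwerger [3] computed this diagram for the Bose-Hubbard chain with the density matrix renormalization group. They concluded that the whole superfluid-glass boundary, down to very small repulsion, is governed by the universal value, which is $2/3$ in their reciprocal convention. The glass that they found next to the Mott insulator was later explained by a general argument [4], but the universality of the boundary has been contested. Altman et al. [5] proposed a nonuniversal transition driven by weak links. Pollet, Prokof'ev and Svistunov [6,7] combined the classical-field effect of such links with their Kane-Fisher renormalization [8]. They predicted $K_c=1/\zeta$ when the weakest link in a length $L$ scales as $L^{\zeta-1}$. Yao et al. [9] supported this by Monte Carlo simulations, while postulating both the law of the links and a hydrodynamic action between them. Numerical work on a related spin chain found $K_c>3/2$ but larger than $1/\zeta$ [10]. To our knowledge, no bound of this kind has been proved for the microscopic model.

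Here we derive the weak-link inequality from the Hamiltonian. Its exponent is explicit and independent of the interaction, and $K$ is formed from the true compressibility and Drude weight. The physical mechanism is that of Refs. [5–9]. The proof uses the complex gauge transformation of McBryan and Spencer [11], and it treats cutting energies in the spirit of Aizenman and Wehr [12]. The new steps are an exact two-colour representation of tunnelling through a barrier and estimates that put the renormalized response coefficients into the McBryan-Spencer exponent. We obtain a necessary condition for superfluidity; we do not prove that a superfluid exists in the region concerned.

The Hamiltonian is

$$H=-J\sum_i(b^\dagger_{i+1}b_i+h.c.)+\frac U2\sum_in_i(n_i-1)+\sum_i(\epsilon_i-\mu)n_i ,\tag{1}$$

with $J=t/2>0$ and $U\ge0$. Occupations are restricted to $n_i\le M$, where $M$ is finite but arbitrary (Ref. [3] used $M=6$). The site energies are $\epsilon_i=\eta_i+\sigma z_i$, with all variables independent. The $\eta_i$ have any common bounded distribution, for example the box, the $z_i$ are standard Gaussians, and $\sigma>0$ is arbitrary.

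As in Ref. [3], we measure the stiffness of a ring of $L$ sites by

$$\Upsilon_L=\frac{2L}{\pi^2}\,(E^{apbc}-E^{pbc}).\tag{2}$$

Both energies are taken at the particle number of the periodic ground state. We call the ring *superfluid* at $\mu$ if $\Upsilon_L$ stays away from zero in probability, that is, $\lim_{x\downarrow0}\limsup_L\Pr(\Upsilon_L\le x)=0$.

Let $\lambda(\cdot)$ denote the largest eigenvalue and $\mathbb E$ the disorder average. The pressure $p(\mu)=\lim L^{-1}\mathbb E\lambda(-H)$ is convex, so the density $n=p'$ and the compressibility $\kappa=p''$ exist for almost every $\mu$. Cutting a bond changes $\lambda(-H)$ by at most $2JM$. Hence an open chain of $r$ sites has $\mathbb E\lambda(-H)=rp+O(1)$. For an extensive observable $O$ put

$$\langle O\rangle=\lim_{s\downarrow0}\lim_{L\to\infty}(sL)^{-1}\,\mathbb E\,[\lambda(-H+sO)-\lambda(-H)].$$

This is the ground-state value per site, or the largest such value if phases coexist. On an open chain, let $\bar P$ be the average of the polarization $P=\sum_i i\,n_i$ over real times in $[-t_0/2,t_0/2]$. The Drude weight and the Luttinger parameter are

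$$D=\inf_{t_0\ge0}\langle W\rangle,\qquad W=[\bar P,[H,\bar P]],\qquad K=\pi\sqrt{D\kappa}.\tag{3}$$

In the ground state, $W$ has expectation $2\sum_m\omega_m|P_{m0}|^2\,\mathrm{sinc}^2(\omega_mt_0/2)$. Thus $D$ is the part of the f-sum rule that remains at zero frequency after $L\to\infty$. Taking $t_0=0$ gives $D\le tn$. In a Luttinger liquid $\Upsilon_L\to D$ and $K$ is the usual exponent, but we do not use this.

Finally, let $h$ be the one-particle Hamiltonian on $\ell$ consecutive sites, with diagonal entries $\epsilon_i$ and hopping $-J$. Call these sites a $(\theta,\delta)$-*barrier* if

$$h\ge\mu+2\delta,\qquad J\,(h-\mu-\delta)^{-1}_{1\ell}\le e^{-\theta\ell},\qquad\max_i|\epsilon_i|\le1/\delta .$$

If $P_\ell$ is the probability of this event, define

$$\alpha(\mu)=\inf_{\theta,\delta>0}\ \limsup_{\ell\to\infty}\frac{-\ln P_\ell}{\theta\ell}.\tag{4}$$

This exponent depends neither on $U$ nor on $M$. The weakest such link in a length $L$ has strength about $L^{-1/\alpha}$, so $1-1/\alpha$ plays the role of $\zeta$.

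**Theorem.** *Let $p$ be twice differentiable at $\mu$, and let $\alpha(\mu)<3/2$. If the ring is superfluid at $\mu$, then $\alpha>1$ and*

$$K\ \ge\ \frac{\alpha}{\alpha-1}.\tag{5}$$

For the proof, suppose that the conclusion fails. We can then choose $\alpha_1$ and $K_1$ with

$$\max(\alpha,1)<\alpha_1<\tfrac32,\qquad \max(K,3)<K_1<\frac{\alpha_1}{\alpha_1-1}.\tag{6}$$

We show that $\Upsilon_L\to0$ on events whose probability stays bounded below. Choose $\theta,\delta$ for which the limit in (4) is below $\alpha_1$, and set

$$\ell=\Big\lceil\frac{\ln L}{\alpha_1\theta}\Big\rceil,\qquad w=e^{-\theta\ell}\le L^{-1/\alpha_1},\qquad\tau_0=\ell^4,\qquad T=\frac L{\ln L}.$$

Constants $c,C>0$ may depend on fixed parameters, but not on $L$ or on the time scales used below.

We may plant a barrier on $I=\{1,\dots,\ell\}$. Condition $I$ to be a barrier, and then raise the potential on its two halves by independent amounts uniform in $[0,1/\ell]$. This preserves the first two barrier conditions. The resulting law has density at most $C/P_\ell$ relative to the original one, because the logarithm of the single-site density is Lipschitz on bounded sets.

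If the planting is done in a random one of $\lfloor L/\ell\rfloor$ disjoint slots, the relative density has variance at most $C\ell/(LP_\ell)\to0$. Since $\Upsilon_L$ is invariant under rotations of the ring, planting on $I$ changes its distribution by $o(1)$. We use the planted law from now on.

We first describe tunnelling through $I$. Replace $I$ by two copies with operators $a_i$ and $c_i$, so that the ring becomes the open path

$$c_1,\dots,c_\ell,\ \ell+1,\dots,L,\ a_1,\dots,a_\ell .$$

Let $H_0$ be the Hamiltonian (1) on this path. On $I$, the on-site terms and the cutoff refer to $n_i=a_i^\dagger a_i+c_i^\dagger c_i$. Put

$$A=H_0+\lambda(-H_0)\ge0,\qquad V=J(b^\dagger_{\ell+1}a_\ell+b^\dagger_Lc_1),\qquad B_r=b^\dagger_{\ell+1}e^{-rA}b_L .$$

The colour $a$ or $c$ records the side from which a particle entered the barrier, and $V$ lets it leave on the other side.

**Lemma 1.** *There are a vector $\Psi$ with $\|\Psi\|\le1$ and a number $\mathcal E\ge(\Psi,A\Psi)$ such that*

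$$E^{apbc}-E^{pbc}\le C(\mathcal E+w^2),\qquad \mathcal E\le Cw\sup_{0\le r\le\tau_0}(\Psi,B_r\Psi)+Cw^2 .\tag{7}$$

*Proof.* Inequalities between vectors are meant entrywise in the occupation basis. Write vectors as polynomials in the creation operators, and let $\Gamma_\pm$ substitute $a_i^\dagger\to b_i^\dagger$ and $c_i^\dagger\to\pm b_i^\dagger$. Place the antiperiodic twist on the bond $(\ell,\ell+1)$. Comparing the hops one by one gives

$$\Gamma_+(H_0-V)=H^{pbc}\Gamma_+,\qquad\Gamma_-(H_0+V)=H^{apbc}\Gamma_- .\tag{8}$$

The nonzero matrix elements of $\Gamma_+$ are square roots of products of binomial coefficients. Hence $\|\Phi\|\le\|\Gamma_+\Phi\|$ for $\Phi\ge0$.

By the Perron-Frobenius theorem, in each particle-number sector $H_0-V$ has an eigenvector $\Psi\ge0$ whose eigenvalue does not exceed the lowest eigenvalue of $H_0$. By (8), $\Gamma_+\Psi$ is the ring ground state in that sector. Take the sector of the overall ground state, write $E=E^{pbc}$, and normalize $\|\Gamma_+\Psi\|=1$. Then $H_0-E=A+e$ with $e\ge0$. We define

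$$\mathcal E=(\Psi,(A+e)\Psi)=(\Psi,V\Psi).$$

For $\Phi\ge0$ we have

$$a_i(H_0-V)\Phi\ \ge\ (H_0-V)a_i\Phi+\sum_j(h-\mu)_{ij}a_j\Phi-J\delta_{i1}b_L\Phi .\tag{9}$$

Two nonnegative terms have been dropped: $Un_ia_i\Phi$, and the hops that the cutoff allows only after $a_i$ has acted. The same inequality holds for $c_i$, with source $J\delta_{i\ell}b_{\ell+1}\Phi$.

Put $\gamma_i=J(h-\mu)^{-1}_{i1}$ and $\gamma'_i=J(h-\mu)^{-1}_{i\ell}$. We claim that for any product of $m$ annihilators on $I$,

$$\Big\|\Gamma_+\prod a_i\prod c_j\,\Psi\Big\|\le M^{m/2}\prod\gamma_i\prod\gamma'_j .\tag{10}$$

Apply (9) $m$ times to the eigenvalue equation, act with $\Gamma_+$, and take the scalar product with the vector on the left of (10). Since $H^{pbc}-E\ge0$ as an operator, the norms $\varphi$ of these vectors satisfy

$$\sum_{k=1}^m(h-\mu)^{(k)}\varphi\le J\sqrt M\sum_{k=1}^m\delta^{(k)}\varphi^{[k]} .$$

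Here $(k)$ indicates action on the $k$-th index, $\delta^{(k)}$ puts that index at the entrance of its copy, and $\varphi^{[k]}$ is the norm with the $k$-th annihilator omitted. The matrix on the left has an entrywise nonnegative inverse. The right side of (10) solves the corresponding equality, so (10) follows by induction on $m$.

The barrier conditions give

$$\gamma_\ell=\gamma'_1\le w,\qquad\sum_i\gamma_i\gamma_i'=J^2(h-\mu)^{-2}_{1\ell}\le Jw/\delta .$$

Now $\Gamma_\pm^\dagger\Gamma_\pm$ is the normal-ordered exponential of $\pm\sum_i(a_i^\dagger c_i+c_i^\dagger a_i)$. Expanding it and using (10), we find

$$\|\Gamma_-\Psi\|^2=1+O(w),\qquad(\Gamma_-\Psi,\Gamma_-V\Psi)=\mathcal E+O(w^2).$$

By (8), $(H^{apbc}-E)\Gamma_-\Psi=2\Gamma_-V\Psi$. Using $\Gamma_-\Psi$ as a trial state proves the first inequality in (7).

For the second, (9) gives

$$(A+e)a_i\Psi+\sum_j(h-\mu)_{ij}a_j\Psi\le J\delta_{i1}b_L\Psi+Va_i\Psi .$$

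The operator on the left has the entrywise nonnegative inverse $\int_0^\infty e^{-r(A+e)}e^{-r(h-\mu)}dr$. By (10), $\|Va_i\Psi\|\le Cw\gamma_i$. This term therefore contributes at most $Cw\sum_i\gamma_i\gamma_i'\le Cw^2$ to $\|a_\ell\Psi\|$. Treating $c_1\Psi$ in the same way, we obtain

$$\mathcal E\le2J^2\int_0^\infty\big(e^{-r(h-\mu)}\big)_{\ell1}(\Psi,B_r\Psi)\,dr+Cw^2 .$$

The kernel is nonnegative, and its integral against $e^{\delta r}$ is at most $w/J$. Times $r>\tau_0$ thus contribute $O(w^2)$, and (7) follows. ∎

It remains to show that phase fluctuations make $B_r$ small at low energy. This requires the response to slowly varying potentials, with an accuracy of the order of the level spacing. Define

$$d(O)=\lambda(-A+O)+\lambda(-A-O),$$

which is nonnegative, even and convex in $O$. For a site $m$ of the open path, let $y_m$ be its distance from the barrier, with $y_m=0$ on both copies. Let $\varsigma_m=+1$ on the half of the path containing the $a$ copy, and $\varsigma_m=-1$ on the other half. In sums over $m$, $n_m$ is the occupation of that single site or copy.

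**Lemma 2.** *Let $u$ be Lipschitz with compact support in $[0,\infty)$, and let $N_\tau=\sum_m\varsigma_mu(y_m/\tau)n_m$. Then*

$$\limsup_{L\to\infty}\frac1{\ln L}\int_{\tau_0}^T\mathbb E\,d(N_\tau/\tau)\,d\tau\le2\kappa\int_0^\infty u^2\,dy .\tag{11}$$

*Proof.* First consider potentials $v$ supported outside $I$. Write $\bar d(v)=\mathbb E\,d(\sum v_in_i)$, and let $\|v\|$ be the Euclidean norm. Shifting $\epsilon$ by $v$ multiplies its law by $\Lambda_v=\exp(v\cdot z/\sigma-\|v\|^2/2\sigma^2)$. We use three facts.

(a) For every integer $k\ge1$,

$$k^2\,\bar d(v)\le e^{k^2\|v\|^2/2\sigma^2}\,\bar d(kv).$$

Indeed, the second difference with step $kv$ is a sum of second differences with step $v$, centred at $\epsilon+jv$ and weighted by $k-|j|$, for $|j|<k$. These are nonnegative, and $\Lambda_{jv}+\Lambda_{-jv}\ge2e^{-j^2\|v\|^2/2\sigma^2}$.

(b) Cutting out an interval $B$ gives

$$\bar d(x1_B)=|B|\,[\,p(\mu+x)+p(\mu-x)-2p(\mu)\,]+O(1).$$

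Combining this with (a) for $k=\lfloor1/\|v\|\rfloor$ shows that $\bar d(v)\le C\|v\|^2$ if $v=x1_B$ and $\|v\|\le1$. By convexity,

$$\bar d\Big(\sum_jv_j\Big)\le C\Big(\sum_j\|v_j\|\Big)^2$$

for any such potentials $v_j$ with $\sum_j\|v_j\|\le1$.

(c) Suppose that $v_\tau$ is supported on at most $C\tau$ sites and that $|v_\tau|\le C\tau^{-1/2}$. For any bounded function $Z$ of the disorder,

$$\int_{\tau_0}^T\big|\mathbb EZ(\epsilon+v_\tau)-\mathbb EZ(\epsilon)\big|^2\,\frac{d\tau}\tau\le C\sup|Z|^2 .$$

The difference is $\mathbb E[Z(\Lambda_{v_\tau}-1)]$. The functions $\Lambda_{v_\tau}-1$ have Gram kernel $\exp(v_\tau\cdot v_{\tau'}/\sigma^2)-1=O(\sqrt{\tau/\tau'})$ for $\tau\le\tau'$. Schur's test bounds this kernel on $L^2(d\tau/\tau)$, which proves the claim.

Write $\simeq$ for equality up to an error whose absolute value has vanishing average with respect to $d\tau/(\tau\ln L)$ on $[\tau_0,T]$. Let $\phi$ be a step function on $\mathbb R$ with compact support, and put $v_\tau(i)=\tau^{-1/2}\phi(\varsigma_iy_i/\tau)$ outside $I$. We show that

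$$\bar d(v_\tau)\simeq\kappa\int\phi^2 .\tag{12}$$

Let $\bar d_0$ be the analogue of $\bar d$ for the original, unconditioned ring. In either system, detaching the barrier sites changes the energy by a bounded function $Z$. Hence (c) gives $\bar d(v_\tau)\simeq\bar d_0(v_\tau)$.

Next, $\bar d_0$ is additive in the sense of $\simeq$ for two potentials lying on opposite sides of a bond. To see this, rotate that bond to a fixed position and cut it together with the antipodal bond. The two potentials then act on separate chains. The cutting energy is bounded and independent of $\tau$, so (c) applies.

It therefore suffices to treat a single step $v_\tau$. Place $k$ translates of it side by side. Translation invariance, additivity and (b) give

$$k\,\bar d_0(v_\tau)\simeq k\kappa\int\phi^2+O(1),$$

with $O(1)$ independent of $k$. Letting $k\to\infty$ after $L\to\infty$ proves (12).

Apply (a) with $k=\lfloor s\sqrt\tau\rfloor$, and (12) to $s\phi$. Letting $s\downarrow0$ shows that the limiting average of $\tau\,\bar d(v_\tau/\sqrt\tau)$ is at most $\kappa\int\phi^2$. This is the required bound for step profiles outside $I$.

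A Lipschitz profile differs from its dyadic step approximation of level $j$ by a sum over the levels $k>j$. Level $k$ consists of $O(2^k)$ steps of height $O(2^{-k}/\tau)$ and length $O(1+\tau2^{-k})$, of which at most $C\tau$ contain a site. The norms of all these steps sum to $O(2^{-j/2}\tau^{-1/2}+\tau^{-1})$. By (b), the remainder has $\bar d=O(2^{-j}/\tau+\tau^{-2})$. The convexity inequality

$$d(O+O')\le(1-q)\,d\Big(\frac O{1-q}\Big)+q\,d\Big(\frac{O'}q\Big)\tag{13}$$

disposes of it, on taking $j\to\infty$ and then $q\downarrow0$.

On the copies, $N_\tau/\tau$ is a multiple $s=O(1/\tau)$ of

$$N_a-N_c=N_1-N_2+2N' .$$

Here $N_1$ and $N_2$ count all particles in the left and right halves of $I$. The operator $N'$ counts $a$ particles in the right half minus $c$ particles in the left half.

The energy is concave in the uniform shift added during planting, and its slope varies by at most $M\ell$. Averaging over that shift gives $\mathbb E\,d(sN_{1,2})\le M\ell^2s^2$.

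For $N'$, apply the argument for (10) to the ground states of $A\mp sN'$, with $V=0$, $\Gamma_+=1$ and $\mu+\delta$ in place of $\mu$. The Combes-Thomas estimate [13] states that $(h-\mu-\delta)^{-1}_{ij}\le Ce^{-c|i-j|}$ when $h-\mu-\delta\ge\delta$. It follows that $d(sN')\le C|s|e^{-c\ell}$.

All three terms have vanishing integrals over $[\tau_0,T]$, so (13) disposes of them as well. ∎

We can now construct the gauge transformation.

**Lemma 3.** *For large $L$, with probability at least $c>0$, the bound*

$$\big\|e^{-T_1A}B_re^{-T_1A}\big\|\le L^{o(1)}\,L^{1/(2K_1)}\,T_1^{-3/(2K_1)}\tag{14}$$

*holds simultaneously for all $0\le r\le\tau_0\le T_1\le T$.*

*Proof.* Choose $D<D'<D_1$ and $\kappa<\kappa_1$ with $\pi^2D_1\kappa_1=K_1^2$. The function $u_0=(1+\kappa_1y^2/D_1)^{-1}$ satisfies

$$\kappa_1\int_0^\infty u_0^2\,dy=D_1\int_0^\infty\frac{(1-u_0)^2}{y^2}\,dy=\frac{K_1}4 .$$

Approximate it by a smooth nonincreasing $u$ that has compact support and equals $1$ near $0$. For a good approximation and small $q>0$,

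$$\frac{2\kappa}{(1-q)K_1^2}\int u^2<\frac1{2K_1},\qquad\frac{2D'}{K_1^2}\int\frac{(1-u)^2}{y^2}+2q<\frac1{2K_1}.\tag{15}$$

We next extract local operators from (3). Fix $t_0$ with $\langle W\rangle<D'$. Let $p_i=\sum_{j>i}n_j$, and let $j_i=\mathrm i[H,p_i]$ be the bond current. Then

$$S=\bar P-P=\sum_i\int_{-t_0/2}^{t_0/2}\mathrm{sgn}(s)\Big(\frac12-\frac{|s|}{t_0}\Big)\,j_i(s)\,ds .$$

We use the Lieb-Robinson bound [14] in the following form. With bounded nearest-neighbour couplings and arbitrary on-site terms, restricting the evolution of $j_i(s)$ to the sites within distance $R$ changes it by at most $Ce^{C|s|-R}$ in norm.

The weight in $S$ is odd, so integration by parts gives $S=\mathrm i[H,Q]$, with $Q$ a similar integral of currents. Since $\|[Q,S]\|\le CL$, we have $e^{\mathrm isQ}He^{-\mathrm isQ}=H-sS+O(s^2L)$. Hence $\langle\pm S\rangle=0$.

Let $S_i$ be the $i$-th term of $S$, with the evolution restricted to range $R$. It is Hermitian, bounded and number conserving. Integration by parts in $s$ shows that $[H,S_i]$ is bounded uniformly in the potential. Both $S_i$ and $[H,S_i]$ converge exponentially as $R\to\infty$. Thus the bounded, finite-range operators

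$$W_i=\sum_j\big[p_j+S_j,[H,p_i+S_i]\big]$$

satisfy $\langle\sum W_i\rangle<D'$ for large $R$, while $\langle\pm\sum S_i\rangle$ can be made as small as we please.

These averages yield operator inequalities. Let $O_i$ be $W_i$ or $\pm S_i$. For each $\delta'>0$ there is $s>0$ such that, with probability tending to one,

$$\sum_{i\in B}O_i\le|B|\,\Big(\big\langle\textstyle\sum O_i\big\rangle+\delta'\Big)+A/s\tag{16}$$

for all intervals $B$ of length at least $\ell^3$ at distance at least $\ell$ from the barrier. To prove this, choose $s$ so that the difference quotient defining $\langle\sum O_i\rangle$ is within $\delta'/2$ of its limit. Cut $B$ into blocks of a large fixed length. Up to $O(1)$ per block, $\lambda(-A+s\sum_BO_i)$ is then a sum of independent bounded variables. Hoeffding's inequality and a union bound give a failure probability of at most $L^2e^{-c\ell^3}$.

For $\tau_0\le\tau\le T_1$ define

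$$f_m(\tau)=\frac{\varsigma_m}{K_1}\int_\tau^{T_1}u(y_m/s)\,\frac{ds}s,\qquad X(\tau)=\sum_mf_mn_m+\sum_ig_iS_i ,$$

where $g_i=f_{i+1}-f_i$. For $\tau\le\tau_0$ put $X(\tau)=X(\tau_0)$. Note that $X(T_1)=0$ and $\sum_m\dot f_mn_m=-N_\tau/(K_1\tau)$.

The $y$-derivative of the integral defining $f$ is $[u(y/\tau)-u(y/T_1)]/y$. Therefore $g$ vanishes for $y\le c\tau$, and

$$|g|\le\frac C{\max(y,\tau)},\qquad|\nabla g|\le\frac C{\max(y,\tau)^2},\qquad\sum_ig_i^2\le\frac{2+o(1)}{K_1^2\tau}\int\frac{(1-u)^2}{y^2}.$$

Moreover $\dot g=O(\tau^{-2})$ is smooth on the scale $\tau$ and is supported in $c\tau\le y\le C\tau$.

Expand $e^XAe^{-X}$ in nested commutators. Each is a sum of products of local, number-conserving factors. By the Leibniz rule, a further commutator with $X$ costs $O(1/\tau)$ per factor. The term of order $k$ therefore has norm at most $C(C/\tau)^{k-1}\ln L$. The first-order term is anti-Hermitian. Writing Re for the Hermitian part, we obtain

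$$\mathrm{Re}\,(e^XAe^{-X})=A-\tfrac12\sum_ig_i^2W_i+O(\tau^{-2}\ln L),\qquad(\partial_\tau e^X)e^{-X}=\dot X+O(\tau^{-2}\ln L).$$

The errors are $o(1/\tau)$, since $\tau\ge\ell^4$.

Divide the region $y\ge c\tau$ into intervals on which $y$ varies by a factor $1+\delta'$. Replacing $g^2$ and $\dot g$ by constants on each interval costs $O(\delta'/\tau)$. Now apply (16) on each interval. The resulting coefficients of $A$ sum to $O(\tau^{-2})$. For $R$ large and $\delta'$ small, this gives

$$\mathrm{Re}\big[-e^XAe^{-X}\pm(\partial_\tau e^X)e^{-X}\big]\le-(1-q)A\mp\frac{N_\tau}{K_1\tau}+\frac{D'}2\sum_ig_i^2+\frac q\tau .\tag{17}$$

For $\tau<\tau_0$ the left side is at most $C/\tau_0$.

The operator in (14) is the product

$$\big[e^{X(T_1)}e^{-T_1A}e^{-X(0)}\big]\ \big[e^{X(0)}B_re^{-X(0)}\big]\ \big[e^{X(0)}e^{-T_1A}e^{-X(T_1)}\big].$$

The outer factors solve evolution equations whose generators appear in (17), one with each sign. The norm of such an evolution is at most the exponential of the time integral of the largest eigenvalue of the Hermitian part of its generator. By (15) and (17), the product of the two outer norms is at most $CT_1^{1/(2K_1)}e^Y$, where

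$$Y=(1-q)\int_{\tau_0}^Td\Big(\frac{N_\tau}{(1-q)K_1\tau}\Big)\,d\tau .$$

We extended the integral from $T_1$ to $T$, using $d\ge0$.

In the middle factor, $\sum g_iS_i$ commutes with $b_L$ and $b^\dagger_{\ell+1}$. These two operators acquire the factor $e^{f_{\ell+1}-f_L}=(\tau_0/T_1)^{2/K_1}$. The conjugated $e^{-rA}$ has norm $O(1)$, because $r\le\tau_0$.

Finally, Lemma 2 and (15) give $\mathbb EY\le(1-2c)\ln L/(2K_1)$ for some $c>0$ and all large $L$. By Markov's inequality, $e^Y\le L^{1/(2K_1)}$ with probability at least $2c$. Together with (16), this proves (14). ∎

To finish the proof of the theorem, work on the event of Lemma 3 and put $E_k=2^k/T$. Decompose $\Psi$ according to the spectrum of $A$. The component $\Psi_0$ has energies up to $E_0$, and $\Psi_k$ has energies in $(E_{k-1},E_k]$ as long as $E_k\le1/\tau_0$. One last component contains the rest. For $k\ge1$ we have $\|\Psi_k\|^2\le\mathcal E/E_{k-1}$.

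Estimate $(\Psi_j,B_r\Psi_k)$ by (14), with $T_1=1/E_{\max(j,k)}$. The term $j=k=0$ is at most $L^{o(1)}L^{-1/K_1}$. A term with $\max(j,k)=m\ge1$ is at most

$$L^{o(1)}\,\mathcal E^{1/2}L^{1/(2K_1)}E_m^{3/(2K_1)-1/2}\le L^{o(1)}\,\mathcal E^{1/2}L^{1/2-1/K_1},$$

because $K_1>3$ and $E_m\ge1/L$. Terms involving the last component obey the same bound, since $\|B_r\|\le M$ and $\tau_0=L^{o(1)}$. There are $O(\ln^2L)$ terms.

With $x=wL^{1-1/K_1}$, Lemma 1 now gives

$$L\mathcal E\le L^{o(1)}\,x\,\big(1+\sqrt{L\mathcal E}\big)+CLw^2 .$$

By (6), $x$ tends to zero as a power of $L$, and $Lw^2\le x^2$. Hence $L\mathcal E\to0$, and (7) yields $\Upsilon_L\to0$ on events of probability at least $c$. The ring is not superfluid, which proves the theorem. ∎

For the discussion of the phase diagram we need some properties of $\alpha$. It is nondecreasing in $\mu$. Stretches on which every $\epsilon_i$ exceeds a level $V_0>\mu+t$ give the explicit bound

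$$\alpha(\mu)\le\frac{-\ln\Pr(\epsilon>V_0)}{\mathrm{arccosh}\,[(V_0-\mu)/t]},\tag{18}$$

so $\alpha\to0$ as $\mu\to-\infty$. Conversely, Hadamard's determinant inequality shows that a barrier satisfies $\prod_i[(\epsilon_i-\mu)_+/J]\ge e^{\theta\ell}$. Markov's inequality for high powers of this product then gives $\alpha\to\infty$ as $\mu\to\infty$.

The exponent is also locally Lipschitz. Raising a barrier by $s>0$ produces a barrier at $\mu+s$, and Hölder's inequality for the Gaussian shift gives

$$\ln P_\ell(\mu+s)\ge(1+s)\,[\ln P_\ell(\mu)-s\ell/2\sigma^2],$$

with a smaller $\delta$ on the left. Nearly optimal values of $\theta$ in (4) are locally bounded below, because $P_\ell\le\Pr(\epsilon>\mu)^\ell$.

There is thus a largest $\mu_1$ with $\alpha(\mu_1)=1$, followed by a nonempty interval on which $1<\alpha<3/2$. The condition $\alpha=1$ is the classical-field criterion [6] for these barriers. Two conclusions follow.

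(i) At almost every superfluid point of this interval, $K>3$ and

$$K\ge\frac{c}{\mu-\mu_1},$$

with $c$ independent of $U$ and $M$. The superfluid cannot terminate there with $K\to3/2$. The window is not confined to extreme parameters. Take $t=1$, the box with $\Delta=4$ (the largest superfluid disorder at unit filling reported in Ref. [3]), and $\sigma$ small. With $V_0=3$, the right side of (18) tends to $\ln8/\mathrm{arccosh}(3-\mu)$ as $\sigma\to0$. This is below $3/2$ for $\mu<7/8$. For almost every $\mu\le0$, superfluidity requires $K>6$.

(ii) The superfluid never fills a neighbourhood above the classical threshold. Let $\mathcal S$ be the set of superfluid chemical potentials. Since $D\le tn$, integrating (5) gives, for $\mu$ in the same interval,

$$\int_{\mathcal S\cap[\mu_1,\mu]}\Big(\frac\alpha{\alpha-1}\Big)^2d\mu'\le\pi^2t\int_{\mu_1}^\mu n\kappa\,d\mu'\le\frac{\pi^2t}2\,n(\mu)^2 .$$

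The fraction of $[\mu_1,\mu]$ occupied by $\mathcal S$ is therefore at most $Cn(\mu)^2(\mu-\mu_1)$, which vanishes as $\mu\downarrow\mu_1$. Below $\mu_1$, the set $\mathcal S$ has measure zero.

In conclusion, the weak-link inequality $K\ge\alpha/(\alpha-1)$ holds for the disordered Bose-Hubbard chain when $\alpha<3/2$, at every repulsion and with an exponent determined by one-particle tunnelling. It rules out the universal value proposed in Ref. [3] on any part of the boundary in this region. Classical-field theory [6] predicts that the superfluid enters the region at weak repulsion, in which case the jump of $K$ is nonuniversal. We have not proved that prediction, nor equality in (5) on the boundary. The range $\alpha\ge3/2$ and the limits $\sigma=0$ and $M=\infty$ also remain open.

---

[1] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

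[3] S. Rapsch, U. Schollwöck and W. Zwerger, Europhys. Lett. **46**, 559 (1999).

[4] L. Pollet, N. V. Prokof'ev, B. V. Svistunov and M. Troyer, Phys. Rev. Lett. **103**, 140402 (2009).

[5] E. Altman, Y. Kafri, A. Polkovnikov and G. Refael, Phys. Rev. Lett. **93**, 150402 (2004); Phys. Rev. B **81**, 174528 (2010).

[6] L. Pollet, N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **87**, 144203 (2013).

[7] L. Pollet, N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **89**, 054204 (2014).

[8] C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. **68**, 1220 (1992).

[9] Z. Yao, L. Pollet, N. Prokof'ev and B. Svistunov, New J. Phys. **18**, 045018 (2016).

[10] E. V. H. Doggen, G. Lemarié, S. Capponi and N. Laflorencie, Phys. Rev. B **96**, 180202(R) (2017).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977). For quantum ground states see T. Momoi, J. Stat. Phys. **85**, 193 (1996).

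[12] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).
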